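\documentclass[letterpaper, 12pt]{article}
\usepackage{amsthm, amsmath, amssymb, amsfonts}

\newcommand{\Fl}{\mathcal{F}\ell}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\SSS}{\mathfrak{S}}
\newcommand{\GGG}{\mathfrak{G}}
\newcommand{\Poly}{\mathtt{Poly}}
\newcommand{\Cone}{\mathtt{Cone}}
\DeclareMathOperator{\hilb}{\mathtt{hilb}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}

\newtheorem{conj}{Conjecture}[section]
\newtheorem{theorem}[conj]{Theorem}
\newtheorem{prop}[conj]{Proposition}
\newtheorem{lemma}[conj]{Lemma}
\newtheorem*{theoremschur}{Theorem \ref{thm:schur}}
\newtheorem*{theoremtwist}{Theorem \ref{thm:twist}}
\newtheorem*{theoremflag}{Theorem \ref{thm:flag}}
\theoremstyle{definition}
\newtheorem{remark}[conj]{Remark}
\newtheorem{example}[conj]{Example}

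\begin{document}

\title{Alternating signs in the $K$-classes of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every matroid has a class in the $K$-theory of the Grassmannian. For matroids realizable over $\CC$, vanishing theorems force the coefficients of this class to alternate in sign. We prove three alternation theorems which hold in every degree and require no realization. The equivariant $K$-polynomial of any matroid alternates in the basis of Schur polynomials. The class of any matroid of rank $d$ alternates in the Schubert basis after a twist by $\OO(1-d)$. Finally, the class of any flag matroid which begins with the uniform matroid of rank one alternates in the Schubert basis with no twist. The main tool is an identity which uses Dilworth truncation to turn each coefficient of the $K$-polynomial into a single intersection number of nef classes.
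\end{abstract}

\section{Introduction}\label{sec:intro}

Consider the closure of an orbit of the torus $T=(\CC^*)^n$ in the Grassmannian $G(d,n)$. Two things are known about the class of its structure sheaf in $K^0(G(d,n))$.

The first is combinatorial. The class depends only on the matroid $M$ of the orbit, and it is given by a formula which makes sense for any matroid of rank $d$ on $[n]$. The resulting class $y(M)$ was introduced by Speyer~\cite{Spe} and studied by Fink and Speyer~\cite{FS}, who extracted the Tutte polynomial from it.

The second is geometric. Expand a class in the $K$-theory of a flag variety in the structure sheaves of Schubert varieties, and call it \newword{alternating in dimension $D$} if the coefficient of each $[\OO_X]$, multiplied by $(-1)^{D-\dim X}$, is nonnegative. Torus orbit closures have rational singularities, so their classes are alternating by a theorem of Brion~\cite{Bri}. Signs of this kind are what allowed Speyer to bound the number of faces of a realizable tropical linear space in characteristic zero.

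The proof of the second fact needs a variety, and most matroids do not have one. Berget and Fink conjectured that the signs are right nevertheless. We quote the nonequivariant form of their conjecture, writing $\Poly(M)$ for the base polytope of $M$.

\begin{conj}[{\cite[Section 9]{BF1}}]\label{conj:BF}
For every matroid $M$, the class $y(M)$ is alternating in dimension $\dim\Poly(M)$.
\end{conj}

They also found a canonical polynomial representative of $y(M)$. For an ordering $w=(w_1,\ldots,w_n)$ of $[n]$, let $B(w)$ be the lexicographically first basis of $M$. For $k\geq0$, put
\begin{equation}\label{eq:K}
\KK^k_M(u;t)=\sum_{w}\frac{\prod_{i=1}^k\prod_{j\notin B(w)}(1-u_it_j)}{\prod_{i=1}^{n-1}(1-t_{w_{i+1}}/t_{w_i})}.
\end{equation}
This is a polynomial, symmetric in $u_1,\ldots,u_k$. The \newword{$K$-polynomial} of $M$ is $\KK^d_M$. It represents the equivariant class $y(M)$. If $M$ is the matroid of a complex $d\times n$ matrix, it is the numerator of the Hilbert series of the $\mathrm{GL}_d\times T$ orbit closure of that matrix~\cite[Theorem 1]{BF1}. In the variables $x_i=1-u_i$, Schubert classes are represented by Grothendieck polynomials, and these alternate in the Schur basis~\cite{Len}. So Conjecture~\ref{conj:BF} predicts the sign of every Schur coefficient of $\KK^d_M(1-x;1)$.

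Two parts of this prediction have been confirmed, by unrelated methods. Larson and Stapledon~\cite{LS} used Hodge theory to prove that the Schur coefficients \emph{of lowest degree} are nonnegative; these describe the Chow class of $M$. Enhan Li~\cite{Li} extended their theorem to flag matroids. In higher degrees, Wang~\cite{Wang} proved that the \emph{monomial} coefficients of $\KK^k_M(1-x;1)$ alternate, and did so for tuples of matroids. His proof uses Cohen--Macaulay complexes, following Berget and Fink~\cite{BF2} for $k=2$ and Eur, Fink and Larson~\cite{EFL}. These complexes break the symmetry among the $x_i$, so they do not control Schur coefficients.

Our first theorem confirms the whole prediction, and keeps the equivariant parameters.

\begin{theoremschur}
Let $M$ be any matroid of rank $d$ on $[n]$, and let $c=d(n-d)-\dim\Poly(M)$. Then
$$\KK^d_M(1-x;1-\tau)=\sum_{\lambda,\,a}(-1)^{|\lambda|+|a|-c}\,\kappa_{\lambda,a}\,s_\lambda(x)\,\tau^a$$
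with every $\kappa_{\lambda,a}$ a nonnegative integer. The same holds for every $\KK^k_M$, with the value of $c$ given in~\eqref{eq:codim}.
\end{theoremschur}

On the Grassmannian, this gives Brion's signs after a twist which depends only on the rank.

\begin{theoremtwist}
Let $M$ be any matroid of rank $d$ on $[n]$, with $0<d<n$. For $m\geq\min(d,n-d)-1$, the class $y(M)\cdot[\OO(-m)]$ is alternating in dimension $\dim\Poly(M)$.
\end{theoremtwist}

No twist is needed if we record a line along with the $d$-plane. Every loopless matroid $M$ of rank $d$, with $1<d<n$, belongs to the flag matroid $(U_{1,n},M)$, whose class on $\Fl(1,d;n)$ pushes forward to $y(M)$. For this class, and for longer flags, the conclusion of Brion's theorem holds exactly.

\begin{theoremflag}
Let $\MM=(M_1,\ldots,M_r)$ be any flag matroid on $[n]$ with $M_1=U_{1,n}$ or $M_r=U_{n-1,n}$. Then $y(\MM)$ is alternating in dimension $n-1$.
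\end{theoremflag}

We do not prove Conjecture~\ref{conj:BF} itself, which asks for $m=0$ in Theorem~\ref{thm:twist}.

All three theorems are deduced from the positivity theorems in the Chow ring cited above. We pass from $K$-theory to the Chow ring by the exceptional Riemann--Roch formula of Berget, Eur, Spink and Tseng~\cite{BEST}; formulas of this type were used to prove $K$-theoretic positivity by Eur and Larson~\cite{EL}. In our setting the formula produces an integrand with one factor of the wrong sign. The new step is to show that this factor can be absorbed into the polytope $k\Poly(M)$, by Dilworth truncation, without changing the integral. The truncated polytope is already known in this subject, where it describes multidegrees of matrix orbit closures~\cite{BLi,BF1} and facets of external activity complexes~\cite{BF2,Wang}. Here we use its Chern classes.

Section~\ref{sec:perm} reviews the permutohedral variety and lists the nef classes we need. Section~\ref{sec:classes} recalls the classes $y(M)$ and $y(\MM)$. Section~\ref{sec:trunc} proves the truncation identity, Proposition~\ref{prop:trunc}. The three theorems are proved in Sections~\ref{sec:schur}, \ref{sec:twist} and~\ref{sec:flag}.

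\subsection{Notation}

Throughout, $E$ is a set of $n\geq1$ elements, usually $[n]=\{1,\ldots,n\}$. For $A\subseteq E$ we put $e_A=\sum_{j\in A}e_j\in\ZZ^E$. The rank function of $M$ is $\rho$. A \newword{set function} is a map $f:2^E\to\ZZ$ with $f(\emptyset)=0$. Given an ordering $w$ of $E$, we define $v_f(w)\in\ZZ^E$ by
$$v_f(w)_{w_i}=f(\{w_1,\ldots,w_i\})-f(\{w_1,\ldots,w_{i-1}\}).$$
Thus $v_\rho(w)=e_{B(w)}$. Our variables are always related by
$$x_i=1-u_i,\qquad \tau_j=1-t_j,\qquad z_j=1-t_j^{-1}.$$

\section{Background on the permutohedral variety}\label{sec:perm}

\subsection{Sums over orderings}

Let $F=(F_w)$ be a family of functions of the $z_j$, indexed by the orderings of $E$. They may be polynomials or power series in $z$, or Laurent polynomials in $t$, and their coefficients may involve $x$. We call $F$ \newword{compatible} if $F_w$ and $F_{w'}$ agree on the hyperplane $z_p=z_q$ whenever $w'$ is obtained from $w$ by exchanging adjacent entries $p$ and $q$. For example, $t^{v_f(w)}$ is compatible for any set function $f$, and so is any symmetric polynomial in $(z_j)_{j\in B(w)}$ or in $(z_j)_{j\notin B(w)}$. Define
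$$\langle F\rangle=\sum_w\frac{F_w}{\prod_{i=1}^{n-1}(z_{w_i}-z_{w_{i+1}})},\qquad
\chi(F)=\sum_w\frac{F_w}{\prod_{i=1}^{n-1}(1-t_{w_{i+1}}/t_{w_i})}.$$
If $F$ is compatible, these sums have no pole along $z_p=z_q$, because the terms in which $p$ and $q$ are adjacent come in pairs with opposite residues. In particular $\KK^k_M$ is a Laurent polynomial in $t$. It is a polynomial, since no term of~\eqref{eq:K} has a pole along $t_j=0$.

The identity $1-t_q/t_p=t_q(z_p-z_q)$ relates the two sums:
\begin{equation}\label{eq:RR}
\chi(F)=t^{-e_E}\,\langle\, t_{w_1}F\,\rangle .
\end{equation}
This is the localized form of the exceptional Riemann--Roch formula of \cite[Section 10]{BEST}.

Let $X_E$ be the permutohedral variety, a smooth projective toric variety of dimension $n-1$. We use the following description of it; see~\cite[Section 2]{BEST}. Compatible families of polynomials form the equivariant Chow ring of $X_E$, and $\langle\cdot\rangle$ is the pushforward to a point. The ordinary Chow ring $A^*(X_E)$ is the quotient by the constant families $z_j$. So a compatible family $F$ of power series has an image in $A^*(X_E)$, and
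$$\int_{X_E}F=\langle F\rangle\big|_{z=0}.$$
The torus orbit closures in $X_E$ are the products $X_{E_1}\times\cdots\times X_{E_b}$, one for each ordered partition $(E_1,\ldots,E_b)$ of $E$. To restrict $F$ to such a product, one keeps the orderings which list $E_1$ first, then $E_2$, and so on.

\subsection{Nef classes}

We call a class in $A^i(X_E)$ \newword{nef} if it has nonnegative degree on every torus orbit closure of dimension $i$. Products of nef classes are nef, because the fan displacement rule of Fulton and Sturmfels~\cite{FuS} has nonnegative coefficients.

A \newword{flag matroid} is a sequence $\MM=(M_1,\ldots,M_r)$ of matroids on $E$, of ranks $0<d_1<\cdots<d_r<n$, each a quotient of the next. Their lexicographically first bases form a chain $B_1(w)\subset\cdots\subset B_r(w)$. Let $P(x_1,\ldots,x_{d_r})$ be a polynomial which is symmetric in each block of variables $x_{d_{i-1}+1},\ldots,x_{d_i}$, where $d_0=0$. We write $P(\MM)$ for the compatible family obtained by substituting the $z_j$ with $j\in B_i(w)\setminus B_{i-1}(w)$ into the $i$-th block. The following theorem is the only Hodge-theoretic fact about matroids that we use.

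\begin{theorem}[{\cite[Corollary 1.10]{LS}; \cite[Corollary 1.4 and Theorem 1.6]{Li}}]\label{thm:chow}
For any matroid $M$ and any partition $\lambda$ of $n-1$, we have $\int_{X_E}s_\lambda(M)\geq0$. More generally, let $\MM$ be a flag matroid and let $v$ be a permutation of length $n-1$ whose descents lie in $\{d_1,\ldots,d_r\}$. Then the Schubert polynomial $\SSS_v$ satisfies $\int_{X_E}\SSS_v(\MM)\geq0$.
\end{theorem}

We need three kinds of classes. Write $s_\mu(Q_M)$ for the Schur polynomial $s_\mu$ evaluated at $(-z_j)_{j\notin B(w)}$. Write $\beta$ for the family $-z_{w_n}$. For a set function $f$, let $c_i(f)$ be the part of degree $i$ in $\prod_j(1+z_j)^{v_f(w)_j}$, with $c_i(f)=0$ for $i<0$.

\begin{lemma}\label{lem:nef}
The classes $s_\mu(Q_M)$ and $\beta$ are nef. If $f$ is submodular, then every $c_i(f)$ is nef.
\end{lemma}

\begin{proof}
In $A^*(X_E)$ we have $\prod_{j\notin B(w)}(1-z_j)=\prod_{j\in B(w)}(1-z_j)^{-1}$, so $s_\mu(Q_M)=s_{\mu'}(M)$, where $\mu'$ is the conjugate partition. On $X_{E_1}\times\cdots\times X_{E_b}$, the basis $B(w)$ is the union of the lexicographically first bases of $b$ minors of $M$. By the Littlewood--Richardson rule, the degree of $s_{\mu'}(M)$ there is a nonnegative combination of products of integrals as in Theorem~\ref{thm:chow}.

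Next, $\beta=c_1(f)$ for the submodular function which is $-1$ on $E$ and $0$ on all other sets. So it remains to treat $c_i(f)$. On $X_{E_1}\times\cdots\times X_{E_b}$, the vector $v_f(w)$ is the concatenation of the corresponding vectors for $b$ minors of $f$, and these are submodular. Putting $\zeta_j=1+z_j$, it is therefore enough to show that $\langle\zeta^{v_f}\rangle$ is a Laurent polynomial in $\zeta$ with nonnegative coefficients. This is a version of Postnikov's count of lattice points in a trimmed permutohedron~\cite{Pos}. We prove it by induction on $n$, the case $n=1$ being clear.

Fix $p\in E$ and an ordering $w$ of $E\setminus p$. Inserting $p$ between consecutive entries $q$ and $q'$ multiplies the reciprocal of the denominator by
$$\frac1{\zeta_p-\zeta_{q'}}-\frac1{\zeta_p-\zeta_q},$$
where one term is omitted if $p$ is put first or last. So the $n$ insertions together contribute the numerator
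$$\sum_{q\neq p}\frac{\zeta^{v_f(p\text{ just before }q)}-\zeta^{v_f(p\text{ just after }q)}}{\zeta_p-\zeta_q}.$$
As $p$ moves from first to last, its exponent decreases weakly from $f(p)$ to $f(E)-f(E\setminus p)$. If it falls from $\alpha$ to $\alpha'$ on passing $q$, then the $q$-th summand is a sum of monomials, one containing $\zeta_p^i$ for each $\alpha'\leq i<\alpha$. That monomial is $\zeta_p^i\,\zeta^{v_{f_i}(w)}$, where
$$f_i(A)=\min\{f(A),\ f(A\cup p)-i-1\}\qquad(A\subseteq E\setminus p).$$
Indeed, the minimum is attained by its first entry on the initial segments of $w$ which omit $q$, and by its second entry on the others. Hence
$$\langle\zeta^{v_f}\rangle=\sum_{i=f(E)-f(E\setminus p)}^{f(p)-1}\zeta_p^i\,\langle\zeta^{v_{f_i}}\rangle.$$
Each $f_i$ vanishes on $\emptyset$, and it is submodular because it is a partial minimization of a submodular function. This completes the induction.
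\end{proof}

\section{Matroids and flag varieties}\label{sec:classes}

We follow the conventions of~\cite{FS}. Let $\Fl=\Fl(d_1,\ldots,d_r;n)$ be the variety of flags $V_{d_1}\subset\cdots\subset V_{d_r}$ in $\CC^n$; we use the same letters for the tautological bundles. Its fixed points are indexed by chains $I=(I_1\subset\cdots\subset I_r)$ of subsets of $[n]$, and the fiber of $V_{d_i}$ at $I$ has characters $(t_j^{-1})_{j\in I_i}$. On a flag variety, $\int$ denotes the Euler characteristic and $\int^T$ its equivariant version.

The polytope of a flag matroid is $\Poly(\MM)=\sum_i\Poly(M_i)$. Its vertices are the vectors $\sum_ie_{I_i}$ for the chains $I$ of the form $B_\bullet(w)$. Let $\hilb(\Cone_I(\MM))$ be the generating function of the lattice points in the tangent cone at such a vertex, translated to the origin, and let it be $0$ for all other chains. The class $y(\MM)\in K^0_T(\Fl)$ is the class with these local Hilbert series, so that
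$$\int^Ty(\MM)\,\xi=\sum_I\hilb(\Cone_I(\MM))\,\xi(I)\qquad\text{for }\xi\in K^0_T(\Fl).$$
It exists by \cite[Section 3]{FS} when $r=1$ and by \cite{CDMS} in general. We keep the same name for its image in $K^0(\Fl)$.

The normal cone at the vertex $I$ is the union of the chambers of the braid arrangement with $B_\bullet(w)=I$. Dualizing this subdivision, and discarding the cones which contain a line, gives the standard formula
\begin{equation}\label{eq:cone}
\hilb(\Cone_I(\MM))=\sum_{w:\,B_\bullet(w)=I}\ \prod_{i=1}^{n-1}\frac1{1-t_{w_{i+1}}/t_{w_i}}.
\end{equation}
Consequently
\begin{equation}\label{eq:ychi}
\int^Ty(\MM)\,\xi=\chi\big(\xi(B_\bullet(w))\big).
\end{equation}

Formula~\eqref{eq:cone} also explains why $\KK^d_M$ represents $y(M)$. Substitute $(t_j^{-1})_{j\in I}$ for $u_1,\ldots,u_d$ in~\eqref{eq:K}. Only the terms with $B(w)=I$ survive, and they add up to $\hilb(\Cone_I(M))\prod_{i\in I,\,j\notin I}(1-t_j/t_i)$, which is the restriction of $y(M)$ to the fixed point $I$. So $y(M)$ is the value of $\KK^d_M$ at the $K$-theoretic Chern roots of $V_d$.

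Finally, taking annihilators identifies $\Fl$ with $\Fl(n-d_r,\ldots,n-d_1;n)$ and inverts the torus action. Matroid duality reflects $\Poly(\MM)$ through a point. So this identification takes $y(\MM)$ to the class of the dual flag matroid. It also takes Schubert varieties to Schubert varieties and, on Grassmannians, $\OO(1)$ to $\OO(1)$.

\section{Dilworth truncation}\label{sec:trunc}

In this section we fix a matroid $M$ of rank $d$ on $E$, an integer $k\geq0$ and a submodular set function $h$. We study
$$\KK^k_{M,h}(u;t)=\chi\Big(t^{-v_h(w)}\prod_{i=1}^k\prod_{j\notin B(w)}(1-u_it_j)\Big).$$
This is $\KK^k_M$ when $h=0$. Other choices of $h$, which twist by the inverse of a nef line bundle, will be needed to reach the equivariant coefficients.

Put $g=k\rho+h$, and let $g^-$ be the set function equal to $g-1$ on nonempty sets. Then $v_{g^-}(w)=ke_{B(w)}+v_h(w)-e_{w_1}$. Put also
$$C^M_w=\prod_{i=1}^k\prod_{j\notin B(w)}(x_i-z_j).$$
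Since $1-u_it_j=t_j(x_i-z_j)$, equation~\eqref{eq:RR} becomes
\begin{equation}\label{eq:start}
\KK^k_{M,h}=t^{(k-1)e_E}\,\big\langle\,C^M\,t^{-v_{g^-}}\big\rangle.
\end{equation}
If $g^-$ were submodular, Lemma~\ref{lem:nef} would now determine all the signs. But the submodular inequality for $g^-$ can fail on disjoint sets. We will replace $g^-$ by a function for which it holds.

Let $A\subseteq E$ be nonempty. To a partition $\Pi=\{A_1,\ldots,A_b\}$ of $A$ into nonempty blocks we attach the nonnegative integers
$$\delta(\Pi)=\sum_i\rho(A_i)-\rho(A),\qquad\epsilon(\Pi)=\sum_ih(A_i)-h(A).$$
Define
\begin{equation}\label{eq:sigma}
\sigma(A)=\max_\Pi\big(|\Pi|-1-k\delta(\Pi)-\epsilon(\Pi)\big),
\end{equation}
and call $\Pi$ \newword{optimal} if it attains the maximum. The partition with one block shows that $\sigma(A)\geq0$. The \newword{Dilworth truncation} of $g-1$ is the set function
$$\hat g(A)=g(A)-1-\sigma(A)=\min_\Pi\sum_i\big(g(A_i)-1\big),\qquad\hat g(\emptyset)=0.$$
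It is submodular~\cite[Chapter 48]{Sch}.

\begin{prop}\label{prop:trunc}
We have
$$\KK^k_{M,h}=t^{(k-1)e_E}\,\big\langle\,C^M\,t^{-v_{\hat g}}\,\beta^{\sigma(E)}\big\rangle.$$
If some optimal partition $\Pi$ of $E$ has $\epsilon(\Pi)>0$, then $\KK^k_{M,h}=0$.
\end{prop}

The families $t^{-v_{g^-}}$ and $t^{-v_{\hat g}}$ are in general quite different, and the proposition depends on the presence of the factor $C^M$. The relevant property of that factor is the following vanishing.

\begin{lemma}\label{lem:vanish}
Let $\Pi=\{A_1,\ldots,A_b\}$ be an optimal partition of $E$, and let $P$ be a polynomial in one variable of degree less than $b-1-k\delta(\Pi)$. Then
$$\big\langle\,C^M\,t^{-v_{\hat g}}\,P(z_{w_n})\big\rangle=0.$$
\end{lemma}

\begin{proof}
Fix an ordering $w^i$ of each block $A_i$, and call $w$ a shuffle if it induces these orderings. We show that the shuffles alone contribute zero.

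For any submodular $f$, any shuffle $w$ and any $j\in A_i$, we have
\begin{equation}\label{eq:marginal}
v_f(w)_j\leq v_{f|A_i}(w^i)_j,
\end{equation}
because the elements preceding $j$ in $w^i$ also precede it in $w$. We use this twice. First take $f=\hat g$. Optimality gives $\hat g(E)=\sum_i(g(A_i)-1)\geq\sum_i\hat g(A_i)$. Summing~\eqref{eq:marginal} over $j$ gives the opposite inequality, so equality holds in~\eqref{eq:marginal} for every $j$. Thus $t^{-v_{\hat g}(w)}$ is the same for all shuffles.

Now take $f=\rho$. We find that $B(w)$ is contained in the union $J$ of the lexicographically first bases of the restrictions $M|A_i$. The set $J$ is the same for all shuffles, and $|J\setminus B(w)|=\delta(\Pi)$. Removing the factors of $C^M_w$ with $j\notin J$, we are left to prove that
\begin{equation}\label{eq:shuffle}
\sum_{\text{shuffles }w}\frac{P(z_{w_n})\prod_{i=1}^k\prod_{j\in J\setminus B(w)}(x_i-z_j)}{\prod_{i=1}^{n-1}(z_{w_i}-z_{w_{i+1}})}=0.
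\end{equation}

The numerators in~\eqref{eq:shuffle} have degree less than $b-1$ in $z$. Suppose that $p$ and $q$ lie in different blocks and are adjacent in a shuffle $w$. Exchanging them gives another shuffle, and either fixes $B(w)$ or exchanges $p$ and $q$ in it. The two numerators therefore agree on $z_p=z_q$, and the sum has no pole there. Two elements of the same block $A_i$ can be adjacent in $w$ only if they are adjacent in $w^i$. So the sum becomes a polynomial when we multiply it by the $n-b$ differences $z_p-z_q$ of such pairs. The degree of that polynomial in $z$ is less than $(b-1)-(n-1)+(n-b)=0$, so it vanishes.
\end{proof}

\begin{lemma}\label{lem:step}
Let $f$ be a set function, let $A$ be a nonempty proper subset of $E$, and let $f'$ be obtained from $f$ by lowering the value at $A$ by one. Then
$$\big\langle C^Mt^{-v_{f'}}\big\rangle-\big\langle C^Mt^{-v_f}\big\rangle
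=\big\langle C^{M|A}\,t^{-v_{f'|A}}\big\rangle\,\big\langle C^{M/A}\,t^{-v_{f/A}}\big\rangle.$$
Here the brackets on the right are taken on the ground sets $A$ and $E\setminus A$, and $(f/A)(A')=f(A\cup A')-f(A)$.
\end{lemma}

\begin{proof}
We have $v_{f'}(w)=v_f(w)$ unless $w$ is an ordering of $A$ followed by an ordering of $E\setminus A$. In that case, let $p$ be the last element of $A$ and let $q$ be the next element. Then $v_{f'}(w)=v_f(w)-e_p+e_q$, so
$$t^{-v_{f'}(w)}-t^{-v_f(w)}=t^{-(v_f(w)-e_p)}\,(z_p-z_q).$$
The last factor cancels the one factor of the denominator which involves both $A$ and $E\setminus A$. The vector $v_f(w)-e_p$ is the concatenation of $v_{f'|A}$ and $v_{f/A}$, and $B(w)$ is the union of the lexicographically first bases of $M|A$ and $M/A$. So the sum factors as claimed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trunc}]
Start with $f=g^-$. Go through the nonempty proper subsets $A$ of $E$ in order of increasing size, and lower $f(A)$ from $g(A)-1$ to $\hat g(A)$ in $\sigma(A)$ steps of size one. We claim that no step changes $\langle C^Mt^{-v_f}\rangle$.

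Consider a step at $A$, from $f$ to $f'$. The function $f'$ agrees with $\hat g$ on all proper subsets of $A$, and $f'(A)=\hat g(A)+l$ for some $0\leq l<\sigma(A)$. On an ordering of $A$ with last element $p$, we thus have
$$t^{-v_{f'|A}}=t^{-v_{\hat g|A}}\,(1-z_p)^l.$$
An optimal partition $\Pi$ of $A$ satisfies $l<\sigma(A)\leq|\Pi|-1-k\delta(\Pi)$. Truncation commutes with restriction, so Lemma~\ref{lem:vanish} applies to $M|A$ and $h|A$. It shows that the first factor in Lemma~\ref{lem:step} is zero, which proves the claim.

At the end, $f$ agrees with $\hat g$ except that $f(E)=\hat g(E)+\sigma(E)$. Hence~\eqref{eq:start} gives
$$\KK^k_{M,h}=t^{(k-1)e_E}\,\big\langle\,C^M\,t^{-v_{\hat g}}\,(1+\beta)^{\sigma(E)}\big\rangle.$$
Let $\Pi$ be an optimal partition of $E$. By Lemma~\ref{lem:vanish}, the term $\beta^l$ contributes nothing when $l<|\Pi|-1-k\delta(\Pi)=\sigma(E)+\epsilon(\Pi)$. So only $\beta^{\sigma(E)}$ can contribute, and it too contributes nothing if $\epsilon(\Pi)>0$.
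\end{proof}

\section{Proof of Theorem~\ref{thm:schur}}\label{sec:schur}

We keep the notation of the previous section, and define
\begin{equation}\label{eq:codim}
c=c(M,k,h)=k(n-d)-(n-1)+\sigma(E).
\end{equation}
When no $h$ is mentioned, we mean $h=0$.

\begin{theorem}\label{thm:schur}
For every matroid $M$ and every $k\geq0$, we have
$$\KK^k_M(1-x;1-\tau)=\sum_{\lambda}\sum_{a\in\ZZ_{\geq0}^E}(-1)^{|\lambda|+|a|-c}\,\kappa_{\lambda,a}\,s_\lambda(x_1,\ldots,x_k)\,\tau^a,$$
where $\lambda$ runs over the partitions in the $k\times(n-d)$ rectangle and the $\kappa_{\lambda,a}$ are nonnegative integers. If $k=d$, then $c=d(n-d)-\dim\Poly(M)$.
\end{theorem}

We first treat the case $\tau=0$, allowing any $h$. For $\lambda$ in the $k\times(n-d)$ rectangle, let $\tilde\lambda$ be the conjugate of its complement.

\begin{prop}\label{prop:formula}
Let $h$ be submodular and let $c=c(M,k,h)$. Then
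$$\KK^k_{M,h}(1-x;1)=\sum_\lambda(-1)^{|\lambda|-c}\,s_\lambda(x)\int_{X_E}s_{\tilde\lambda}(Q_M)\;c_{|\lambda|-c}(\hat g)\;\beta^{\sigma(E)},$$
and each of the integrals is a nonnegative integer.
\end{prop}

\begin{proof}
Set $z=0$ in Proposition~\ref{prop:trunc}. The dual Cauchy identity gives $C^M=\sum_\lambda s_\lambda(x)s_{\tilde\lambda}(Q_M)$, and $t^{-v_{\hat g}}=(1-z)^{v_{\hat g}}=\sum_i(-1)^ic_i(\hat g)$. The term indexed by $\lambda$ and $i$ has degree $k(n-d)-|\lambda|+i+\sigma(E)$ in $z$, and this equals $n-1$ only for $i=|\lambda|-c$. Since $\hat g$ is submodular, the integrand is a product of nef classes by Lemma~\ref{lem:nef}.
\end{proof}

\begin{example}
Take $M=U_{2,4}$ and $k=2$. The matrix orbit closure is the hypersurface on which the four columns have a given cross ratio, so $\KK^2_M=1-u_1^2u_2^2t_1t_2t_3t_4$. At $t=1$ this is
$$2s_1(x)-s_2(x)-3s_{11}(x)+2s_{21}(x)-s_{22}(x).$$
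On sets of sizes $1,2,3,4$, the function $g^-$ takes the values $1,3,3,3$, and so is not submodular. Its truncation $\hat g$ takes the values $1,2,3,3$. Thus $\sigma(E)=0$, $c=1$ and $c_i(\hat g)=\beta^i$. The five numbers $2,1,3,2,1$ are the degrees of $s_{21}(Q_M)$, $s_{11}(Q_M)\beta$, $s_2(Q_M)\beta$, $s_1(Q_M)\beta^2$ and $\beta^3$.
\end{example}

We now show that the coefficient of $\tau^a$ in $\KK^k_M$ is an instance of Proposition~\ref{prop:formula} for a larger matroid. Replace each $j\in E$ by a set $R_j$ of $a_j+1$ elements in series, obtaining a matroid $M'$ on $E'=\bigsqcup_jR_j$. Explicitly, for $A'\subseteq E'$ put $A=\{j:R_j\subseteq A'\}$. Then the nullity of $A'$ in $M'$ is the nullity of $A$ in $M$. Define also $h(A')=-|A|$. This is submodular, because the indicator function of the condition $R_j\subseteq A'$ is supermodular.

\begin{lemma}\label{lem:series}
The coefficient of $\tau^a$ in $\KK^k_M(u;1-\tau)$ is $\KK^k_{M',h}(u;1)$.
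\end{lemma}

\begin{proof}
Given an ordering $w'$ of $E'$, let $\ell_j$ be the last element of $R_j$, and let $w$ be the ordering of $E$ in which the $\ell_j$ occur. The complement of the lexicographically first basis of $M'$ is $\{\ell_j:j\notin B(w)\}$, and $t^{-v_h(w')}=\prod_jt_{\ell_j}$. So the numerator of the term of $\KK^k_{M',h}$ indexed by $w'$ depends only on $\ell=(\ell_j)$ and $w$.

The orderings $w'$ with given $\ell$ and $w$ are obtained by inserting the other elements one at a time, each $p\in R_j$ going anywhere before $\ell_j$. Inserting $p$ between $q$ and $q'$ multiplies the reciprocal of the denominator by
$$\frac{1-t_{q'}/t_q}{(1-t_p/t_q)(1-t_{q'}/t_p)}=\frac1{1-t_{q'}/t_p}-\frac1{1-t_q/t_p},$$
where the last term is omitted if $p$ is put first. The sum over the allowed positions telescopes to $1/(1-t_{\ell_j}/t_p)=t_p/(\tau_{\ell_j}-\tau_p)$. Therefore
$$\KK^k_{M',h}=t^{e_{E'}}\sum_{\ell}\frac{\KK^k_M\big(u;(1-\tau_{\ell_j})_{j\in E}\big)}{\prod_{j\in E}\prod_{p\in R_j\setminus\ell_j}(\tau_{\ell_j}-\tau_p)}.$$
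The sum is the divided difference of the polynomial $\KK^k_M(u;1-\tau)$, of order $a_j$ in the $j$-th variable for each $j$. When all the nodes are set to zero, it becomes the coefficient of $\tau^a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
Fix $a$, and form $M'$ and $h$ as above. For a partition $\Pi'$ of $E'$, the number $\epsilon(\Pi')$ counts the sets $R_j$ which are not contained in a block. If some optimal partition of $E'$ has $\epsilon(\Pi')>0$, then the coefficient of $\tau^a$ is zero, by Lemma~\ref{lem:series} and Proposition~\ref{prop:trunc}.

Otherwise, the maximum defining $\sigma(E')$ may be taken over the partitions which keep every $R_j$ whole. These correspond to the partitions of $E$, with the same number of blocks and the same $\delta$. So $\sigma(E')$ for $(M',h)$ equals $\sigma(E)$ for $(M,0)$. The two matroids have the same nullity, and $|E'|=n+|a|$, so $c(M',k,h)=c-|a|$. Lemma~\ref{lem:series} and Proposition~\ref{prop:formula} now give the stated sign.

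Finally, let $k=d$ and $h=0$. If $M$ has $b_0$ connected components, then $\dim\Poly(M)=n-b_0$, so we must check that $\sigma(E)=b_0-1$. The partition into components attains this value in~\eqref{eq:sigma}. Refining any partition by the components preserves $\delta$ and does not decrease the number of blocks, so we may work in one component. Suppose that a component of rank $d'\leq d$ is divided into $b\geq2$ blocks. It is connected and has no loops, so $\delta\geq1$ and $\delta\geq b-d'$. Hence $b-1\leq\delta+d'-1\leq d\delta$, and dividing the component does not increase the quantity in~\eqref{eq:sigma}.
\end{proof}

\section{Proof of Theorem~\ref{thm:twist}}\label{sec:twist}

From now on we work in nonequivariant $K$-theory. We index the Schubert varieties of $\Fl(d_1,\ldots,d_r;n)$ by the permutations $v\in S_n$ whose descents lie in $\{d_1,\ldots,d_r\}$. Let $X_v$ be the Schubert variety of dimension $\ell(v)$, and $\Omega_v$ the opposite Schubert variety of codimension $\ell(v)$. The Richardson variety $X_{v'}\cap\Omega_v$ is nonempty exactly when $v\leq v'$. It then has dimension $\ell(v')-\ell(v)$ and rational singularities, and its class is $[\OO_{X_{v'}}][\OO_{\Omega_v}]$. The basis dual to $\{[\OO_{X_v}]\}$ consists of the ideal sheaves of the boundaries of the $\Omega_v$. See~\cite{Bri,BriL} for these facts. In a Grassmannian the boundary of $\Omega_v$ is a hyperplane section, so the coefficient of $[\OO_{X_v}]$ in a class $\xi$ is $\int\xi\,[\OO_{\Omega_v}][\OO(-1)]$.

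\begin{theorem}\label{thm:twist}
Let $M$ be a matroid of rank $d$ on $[n]$, with $0<d<n$. For $m\geq\min(d,n-d)-1$, the class $y(M)\cdot[\OO(-m)]$ is alternating in dimension $\dim\Poly(M)$.
\end{theorem}

Let $u_1,\ldots,u_d$ be the $K$-theoretic Chern roots of $V_d$, so that $[\OO(-1)]=u_1\cdots u_d$ and $s_\lambda(x)$ is a class on $G(d,n)$.

\begin{lemma}\label{lem:schurtwist}
For $\lambda$ in the $d\times(n-d)$ rectangle and $m\geq d-1$, the class $s_\lambda(x)\cdot[\OO(-m)]$ is alternating in dimension $d(n-d)-|\lambda|$.
\end{lemma}

\begin{proof}
Let $\pi:\Fl(1,2,\ldots,d;n)\to G(d,n)$ be the projection, and realize the roots as $u_i=[V_i/V_{i-1}]$. Let $Z$ be the Schubert variety on which $V_i\subseteq\CC^{n-d+i-\lambda_i}$ for all $i$. It has dimension $d(n-d)-|\lambda|$. Given the first $i-1$ conditions, the $i$-th is the regular vanishing of a map from $V_i/V_{i-1}$ to a trivial bundle of rank $\lambda_i+d-i$. So $[\OO_Z]=\prod_ix_i^{\lambda_i+d-i}$.

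Let $L$ be the line bundle $\det V_1\otimes\cdots\otimes\det V_{d-1}\otimes(\det V_d)^{m-d+1}$, whose class is $\prod_iu_i^{m-i+1}$. The pushforward $\pi_*$ divides a class by
$$\prod_{i<j}(1-u_i/u_j)=\prod_{i<j}(x_i-x_j)\prod_iu_i^{1-i}$$
and then sums over all permutations of the roots. The bialternant formula for $s_\lambda$ therefore gives $\pi_*([\OO_Z][L])=s_\lambda(x)\cdot[\OO(-m)]$.

By the projection formula, the coefficient of $[\OO_{X_v}]$ in this class is the Euler characteristic of $L\otimes\det V_d$ on the Richardson variety $Z\cap\pi^{-1}(\Omega_v)$. This line bundle is the inverse of an ample one. By Kodaira vanishing for varieties with rational singularities, it has cohomology only in the top degree, which is $d(n-d)-|\lambda|-\ell(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
By duality we may assume that $d\leq n-d$. Section~\ref{sec:classes} and Theorem~\ref{thm:schur} give
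$$y(M)\cdot[\OO(-m)]=\sum_\lambda(-1)^{|\lambda|-c}\,\kappa_{\lambda,0}\;s_\lambda(x)\cdot[\OO(-m)].$$
By Lemma~\ref{lem:schurtwist}, the contribution of each summand to the coefficient of $[\OO_{X_v}]$ is zero or has sign $(-1)^{d(n-d)-c-\ell(v)}$. Since $d(n-d)-c=\dim\Poly(M)$, we are done.
\end{proof}

\section{Proof of Theorem~\ref{thm:flag}}\label{sec:flag}

The factor $t_{w_1}$ in~\eqref{eq:RR} is what made truncation necessary. When $M_1=U_{1,n}$ we have $B_1(w)=\{w_1\}$, so this factor comes from a line bundle on the flag variety, and we can deal with it there.

\begin{theorem}\label{thm:flag}
Let $\MM=(M_1,\ldots,M_r)$ be a flag matroid on $[n]$ with $M_1=U_{1,n}$ or $M_r=U_{n-1,n}$. Write $y(\MM)=\sum_va_v[\OO_{X_v}]$. Then $(-1)^{n-1-\ell(v)}a_v\geq0$ for every $v$.
\end{theorem}

\begin{proof}
By duality we may assume that $M_1=U_{1,n}$. Define
$$N_v=\int y(\MM)\,[V_1]\,[\OO_{\Omega_v}].$$
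We first find the sign of $N_v$, and then recover the $a_v$ from these numbers.

The class $[\OO_{\Omega_v}]$ is the Grothendieck polynomial $\GGG_v$, evaluated at $x_i=1-u_i$, where $u_1,\ldots,u_{d_i}$ are the $K$-theoretic Chern roots of $V_{d_i}$ for each $i$. The same expression defines an equivariant lift. At the fixed point $B_\bullet(w)$, this lift restricts to $\GGG_v(\MM)_w$, and $[V_1]$ restricts to $t_{w_1}^{-1}$. So~\eqref{eq:ychi} and~\eqref{eq:RR} give
$$N_v=\big\langle\GGG_v(\MM)\big\rangle\big|_{z=0}=\int_{X_E}\GGG_v(\MM).$$
Lenart~\cite{Len} proved that $\GGG_v=\sum_{v'}(-1)^{\ell(v')-\ell(v)}\gamma_{v,v'}\SSS_{v'}$ with all $\gamma_{v,v'}\geq0$. Since $\GGG_v$ is symmetric in $x_i$ and $x_{i+1}$ for $i\notin\{d_1,\ldots,d_r\}$, the permutations $v'$ which occur have their descents in $\{d_1,\ldots,d_r\}$. Only those of length $n-1$ contribute to the integral, so Theorem~\ref{thm:chow} yields
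\begin{equation}\label{eq:Nsign}
(-1)^{n-1-\ell(v)}N_v\geq0.
\end{equation}

Now let $v\leq v'$, and project $R=X_{v'}\cap\Omega_v$ to $\PP^{n-1}$ by remembering only $V_1$. The derived pushforward of $\OO_R$ is the structure sheaf of the image; this follows from \cite[Theorem 4.5]{KLS}, applied to the preimage of $R$ in the complete flag variety. The image is irreducible and $T$-stable, so it is a coordinate subspace. It contains the coordinate points numbered $v(1)$ and $v'(1)$, and it lies in the span of those numbered from $v(1)$ to $v'(1)$. So it is a point exactly when $v(1)=v'(1)$. The bundle $V_1$ is the pullback of $\OO(-1)$, whose Euler characteristic is $1$ on a point and $0$ on any larger projective space. We conclude that
$$N_v=\sum_{v'\geq v,\ v'(1)=v(1)}a_{v'}.$$

The function $v\mapsto v(1)$ is weakly increasing in Bruhat order, so each of its level sets contains the whole interval between any two of its members. M\"obius inversion therefore gives
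$$a_v=\sum_{v'\geq v,\ v'(1)=v(1)}\mu(v,v')\,N_{v'},$$
where $\mu$ is the M\"obius function of the Bruhat order on the Schubert varieties of $\Fl$. By Deodhar's theorem~\cite{Deo}, $\mu(v,v')$ is either $0$ or $(-1)^{\ell(v')-\ell(v)}$. Together with~\eqref{eq:Nsign}, this shows that every nonzero term has the sign $(-1)^{n-1-\ell(v)}$.
\end{proof}

\begin{remark}
By~\eqref{eq:ychi}, the class of $(U_{1,n},M)$ pushes forward to $y(M)$. Schubert varieties of different dimensions in $\Fl(1,d;n)$ can have the same image in $G(d,n)$, so the pushforward adds coefficients of opposite signs. This is why Theorem~\ref{thm:flag} does not imply Conjecture~\ref{conj:BF}.
\end{remark}

\end{document}
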